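\documentclass[abstracton,a4paper,headings=normal]{scrartcl}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Hamiltonian double-rays and circles in Cayley graphs with at most two ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The infinite version of Lov\'asz's conjecture asserts that every Cayley graph with one or two ends contains a spanning double-ray. We disprove it in both cases. Our one-ended counterexample is a cubic Cayley graph of a virtually abelian group, and it cannot even be partitioned into finitely many paths, rays and double-rays. This answers questions of Georgakopoulos, of Seward, and of Georgakopoulos and Lehner, and refutes a conjecture of Miraftab and R\"uhmann.

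We also characterise the two-ended vertex-transitive graphs which contain neither a spanning double-ray nor a Hamiltonian circle. All of them are cubic, and all of them fail for the same reason as our counterexamples.
\end{abstract}

\section{Introduction}

A path or cycle in a finite graph is \emph{Hamiltonian} if it visits all vertices, and a graph is \emph{transitive} if its automorphism group has a single orbit on the vertices. Lov\'asz's conjecture from 1969 predicts a Hamiltonian path in every finite connected transitive graph; see \cite{PR09} for a survey of the case of Cayley graphs and \cite{BDMP26,LM26} for recent progress.

The same question can be asked about infinite graphs, which in this paper are always locally finite. There one looks for a \emph{Hamiltonian double-ray}, that is, a spanning two-way infinite path, or for its topological relative, a \emph{Hamiltonian circle} (see Section~\ref{s:circles}). A graph with a Hamiltonian double-ray has at most two ends, and it has been conjectured that for Cayley graphs no further condition is needed.

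\begin{con}[see {\cite[Conjecture 1]{MS22}}]\label{c:main}
Every connected Cayley graph with one or two ends has a Hamiltonian double-ray.
\end{con}

The one-ended case was posed as a problem by Georgakopoulos \cite[Problem 3]{G09}. Miraftab and R\"uhmann \cite{MR17} conjectured that all these graphs, other than the double-ray itself, have Hamiltonian circles. Seward \cite[Problem 5.10]{S14} asked whether they at least have regular spanning trees, and Georgakopoulos and Lehner \cite{GL18} asked whether the amenable one-ended ones have an invariant random Hamiltonian double-ray.

The known results support Conjecture~\ref{c:main}. It was proved for abelian groups by Nash-Williams \cite{N59}, for two-ended generalised quasi-dihedral groups by Miraftab and Stavropoulos \cite{MS22}, and for groups with commutator subgroup of prime order by Lehner, Maghsoudi and Miraftab \cite{LMM24}, who also treat the graphs on which these groups act transitively. Moreover, every group with one or two ends has \emph{some} Cayley graph with a Hamiltonian double-ray \cite{S14}.

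In this paper we show that the conjecture is false, already for virtually abelian groups.

\begin{thm}\label{t:one}
There is a connected, cubic, one-ended Cayley graph whose vertex set cannot be partitioned into finitely many paths, rays and double-rays. The group can be chosen to contain $\mathbb Z^2$ with finite index, or to be non-amenable.
\end{thm}

Such a graph has no Hamiltonian double-ray and no Hamiltonian circle. Being cubic and not a tree, it has no regular spanning tree either. So all of the questions above have negative answers. The two-ended case fails as well.

\begin{thm}\label{t:two}
For every $w\in\mathbb N$ there is a connected, cubic, two-ended Cayley graph whose vertex set cannot be partitioned into fewer than $w$ double-rays. The group $D_\infty\times S_3$ has a connected cubic Cayley graph with neither a Hamiltonian double-ray nor a Hamiltonian circle.
\end{thm}

These examples belong to a class of cubic graphs which we call \emph{ratchets} (Definition~\ref{d:ratchet}). A ratchet is made of layers of $4$-cycles in which a spanning double-ray cannot turn round; its \emph{width} is the number of $4$-cycles in a layer. Most of the paper is devoted to showing that, among two-ended transitive graphs, nothing else rules out both kinds of Hamiltonicity.

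\begin{thm}\label{t:char}
A connected, two-ended, transitive graph has a Hamiltonian double-ray or a Hamiltonian circle if and only if it is not a ratchet of width at least $3$.
\end{thm}

Our approach comes from the work of Erde and Lehner \cite{EL22} on Hamiltonian decompositions of $4$-regular Cayley graphs of abelian groups. They find obstructions by counting how often a double-ray crosses a cut. For their constructions they lift cycles from a finite quotient, and they absorb two additional columns of a grid at a time by a detour which runs along one column and back along the other. Theorems~\ref{t:one} and~\ref{t:two} come from graphs in which the relevant cuts can be crossed only once. For Theorem~\ref{t:char} we show that detours of this kind are available in all other two-ended transitive graphs, although these need not contain any grid.

\section{Preliminaries}

\subsection{Circles and matchings}\label{s:circles}

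An \emph{end} of a graph is a class of rays, two rays being equivalent if no finite cut separates their tails. A \emph{$2$-factor} is a spanning $2$-regular subgraph, so its components are cycles and double-rays. A \emph{Hamiltonian circle} is a topological circle through all vertices in the Freudenthal compactification. We only need the following description, see \cite[Section 2.1]{EL22}. With one end, Hamiltonian circles are the same as Hamiltonian double-rays. With two ends, they are the $2$-factors consisting of two double-rays, each with a tail in either end.

By K\H{o}nig's theorem, the edges of a finite regular bipartite multigraph can be partitioned into perfect matchings. We use this freely, together with two facts about finite connected graphs from \cite[Sections 3.3 and 3.5]{GR01}. First, a transitive one has a matching which misses at most one vertex. Second, distinct \emph{atoms} are disjoint, where an atom is a smallest vertex set that is a side of a minimum edge cut.

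\begin{lem}\label{l:bip}
Let $B$ be a finite, connected, $k$-regular bipartite graph with $k\ge2$.
\begin{enumerate}
\item Every vertex $v$ has a neighbour $u$ such that $B-u-v$ is connected.
\item Suppose that $k\geq3$ and that some group of automorphisms has the two sides of $B$ as its orbits. Then for any edges $e\neq e'$ some perfect matching contains $e$ and avoids $e'$.
\end{enumerate}
\end{lem}

\begin{proof}
The number of edges from $v$ to a component of $B-v$ is divisible by $k$, so $B$ is $2$-connected. Hence $v$ has a neighbour which is not a cutvertex of $B-v$: if there are cutvertices, take one of its neighbours in an endblock. This proves the first part.

For the second part we first show that $B$ is $3$-edge-connected. Suppose that at most two edges leave an atom $A$, and let $a\in A$ be incident with one of them. An automorphism taking $a$ into $A$ preserves $A$, so all vertices of $A$ on the side of $a$ are incident with leaving edges. There are thus at most two of them, and as $k\geq3$, all other vertices of $A$ are incident with leaving edges too. So $|A|\le2$, but then at least three edges leave $A$.

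Now let $e=aa'$ and suppose that there is no matching as required. By Hall's theorem there is a non-empty set $S\not\ni a$ on the side of $a$ whose neighbourhood $T$ in $B-e'$ satisfies $|T\setminus\{a'\}|<|S|$. Then $|T|\le|S|$, and at least $k|S|-1$ edges join $S$ to $T$. So at most two edges leave $S\cup T$, a contradiction.
\end{proof}

\subsection{Structure of two-ended transitive graphs}\label{s:structure}

In this subsection and in Section~\ref{s:two}, $G$ is a connected, two-ended, transitive graph, $\Gamma=\Aut(G)$, and $\Gamma^+$ is the subgroup fixing both ends. Thus $\Gamma^+$ has one or two orbits on $V(G)$. We begin by recalling the standard construction of a height function.

Let $A$ be a side of a finite cut separating the ends. For $g\in\Gamma^+$ the set $A\triangle gA$ is finite, and we put
\[
\chi(g)=|A\setminus gA|-|gA\setminus A|.
\]
This number is unaffected by finite changes to $A$, and changes sign when $A$ is complemented. Hence $\chi$ is a homomorphism, and $\chi(\gamma g\gamma^{-1})=-\chi(g)$ for $\gamma\in\Gamma\setminus\Gamma^+$.

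\begin{lem}\label{l:chi}
Let $o$ be a vertex. Then $\chi$ vanishes on the stabiliser of $o$ in $\Gamma^+$, and $|\chi(g)|\to\infty$ as $d(o,go)\to\infty$.
\end{lem}

\begin{proof}
The set $A$ has finitely many images under the stabiliser, so $\chi$ maps the stabiliser to a finite subgroup of $\mathbb Z$.

Let $S$ be a finite connected set containing $o$ and the endpoints of all edges of the cut, and suppose that $S\cap gS=\emptyset$. The cuts given by $A$ and $gA$ divide $V(G)$ into four corners. Let $C$ be the intersection of the side of the first cut containing $gS$ with the side of the second cut containing $S$. No edge leaves the opposite corner, so that corner is empty. Since $A\cap gA$ and $V(G)\setminus(A\cup gA)$ are infinite, $A$ and $gA$ are nested and $C=A\triangle gA$. All inner vertices of a shortest $S$--$gS$ path lie in $C$, so $|\chi(g)|\ge d(S,gS)-1$.
\end{proof}

A \emph{height function} is a map $h\colon V(G)\to\mathbb R$ such that, for some $c>0$, we have $h(gv)=h(v)+c\chi(g)$ for all $v$ and all $g\in\Gamma^+$. By Lemma~\ref{l:chi} height functions exist, and only finitely many vertices have their height in a given bounded interval. We are free to rescale $h$ and to add a constant on one orbit of $\Gamma^+$.

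For $\gamma\in\Gamma\setminus\Gamma^+$ the function $h(v)+h(\gamma v)$ is invariant under $\Gamma^+$. It is also invariant under $\gamma$, because $\chi(\gamma^2)=0$, and so it is constant. Therefore the \emph{length} $|h(u)-h(v)|$ of an edge $uv$ is preserved by $\Gamma$.

A \emph{translation} is an element $\tau\in\Gamma^+$ with $\chi(\tau)>0$. It has finitely many orbits on $V(G)$. So $h$ is a quasi-isometry, and the two ends correspond to $h\to-\infty$ and $h\to+\infty$. The \emph{levels} of $G$ are the orbits of $\ker\chi$, that is, the sets of vertices of a given height in a given orbit of $\Gamma^+$. They are finite and are permuted transitively by $\Gamma$. Consequently a $\Gamma$-invariant set of edges induces a regular graph on each level and a regular bipartite graph between any two levels.

\begin{prp}\label{p:structure}
There are a height function $h$ and a $\Gamma$-invariant spanning subgraph $L$ of $G$ with the following properties.
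\begin{enumerate}
\item Every level $Z$ is joined in $L$ to exactly two levels $Z^-$ and $Z^+$, whose heights are $h(Z)-1$ and $h(Z)+1$.
\item Let $\tau$ be a translation, and let $f$ be a permutation of $V(G)$ which commutes with $\tau$ and maps each level $Z$ to $Z^+$ along edges of $L$. Let $e\in E(G)\setminus E(L)$. Then there are a height function $h_e$, a number $\ell<1$ and a permutation $\mu$ of $V(G)$ commuting with $\tau$, such that $\mu$ maps one endpoint of $e$ to the other, and for every vertex $v$
\begin{enumerate}[label=(\alph*)]
\item $v$ and $\mu v$ are joined by an edge in the $\Gamma$-orbit of $e$,
\item $h_e(fv)=h_e(v)+1$ and $|h_e(\mu v)-h_e(v)|=\ell$, and
\item $v$ and $\mu v$ lie in different orbits of $\mu^{-1}f$.
\end{enumerate}
\end{enumerate}
\end{prp}

\begin{proof}
Call an edge \emph{inner} if its endpoints lie in the same orbit of $\Gamma^+$, and \emph{crossing} otherwise. The \emph{increment} of a crossing edge is the change in height from its endpoint in the first orbit to its endpoint in the second. Increments are preserved by $\Gamma$.

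If some inner edge has positive length, scale $h$ so that the longest inner edges have length $1$, and let these form $L$. Otherwise there are two orbits. We then shift $h$ on one of them so that the largest and smallest increments add up to $0$. They are non-zero because $h$ is not constant, so we can scale them to $\pm1$, and we let the edges of length $1$ form $L$. The first property holds in both cases.

If $L$ consists of inner edges and $e$ is crossing, obtain $h_e$ by shifting $h$ on one orbit so that $e$ has length $0$. In all other cases put $h_e=h$. Then $e$ has length $\ell<1$ with respect to $h_e$. Let $O$ be the $\Gamma$-orbit of $e$.

If $e$ is inner and $\ell>0$, then $O$ joins each level to exactly one lower level, and we let $\mu$ follow perfect matchings in $O$ downwards. If $e$ is inner and $\ell=0$, then $O$ induces a regular graph on each level, and we take $\mu$ from perfect matchings of the bipartite double covers of these graphs. If $e$ is crossing, then $O$ pairs up the levels, and we let $\mu$ be the involution given by perfect matchings in $O$. The matchings can be chosen to be $\tau$-invariant and to use $e$. This gives (a) and (b).

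If $\mu$ never increases $h_e$, then $\mu^{-1}f$ increases it by $1+\ell>\ell$, which implies (c). Otherwise $e$ and the edges of $L$ are crossing. Then $\mu^{-1}f$ preserves the two orbits of $\Gamma^+$ while $\mu$ swaps them, and (c) holds again.
\end{proof}

We fix $h$ and $L$ from now on. The regular bipartite graph which $L$ induces between $Z$ and $Z^+$ is a \emph{gap}, and its components are \emph{blocks}.

\section{Non-Hamiltonian Cayley graphs}\label{s:examples}

\begin{dfn}\label{d:ratchet}
A \emph{ratchet} is a connected cubic graph with a vertex partition $(V_i)_{i\in\mathbb Z}$ such that for every $i$
\begin{enumerate}[label=(\alph*)]
\item the edges between $V_{2i-1}$ and $V_{2i}$ form a perfect matching of these sets, and
\item the edges between $V_{2i}$ and $V_{2i+1}$ form disjoint $4$-cycles, called \emph{squares}, which cover both sets.
\end{enumerate}
Its \emph{width} is the number, finite or infinite, of squares between $V_0$ and $V_1$.
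\end{dfn}

\begin{lem}\label{l:ratchet}
Let $R$ be a ratchet of width $w$.
\begin{enumerate}
\item If $w$ is finite, then $V(R)$ can be partitioned into $w$ double-rays each of which meets every $V_i$, but not into fewer than $w$ double-rays.
\item If $w$ is infinite, then $V(R)$ cannot be partitioned into finitely many paths, rays and double-rays.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be a spanning subgraph whose components are paths, rays and double-rays. Call a square $Q$ \emph{good} if its four vertices have degree $2$ in $P$. Each of them has only one edge outside $Q$, so if $Q$ is good then $P\cap Q$ has no isolated vertex. The components of $P\cap Q$ are then paths on two or four vertices, and each has one endpoint in $V_{2i}$ and the other in $V_{2i+1}$. Hence whenever $P$ enters a good square from below it leaves upwards, and vice versa; see Figure~\ref{f:square}. A connected part of $P$ which meets only good squares therefore meets at most one square between $V_0$ and $V_1$.

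If $P$ consists of double-rays, then all squares are good, and $P$ has at least $w$ components. If $P$ has finitely many components, then all but finitely many squares are good. Deleting the others cuts $P$ into finitely many pieces, so $w$ is finite.

Finally, contracting the squares gives $2$-regular bipartite multigraphs between consecutive layers. If $w$ is finite, choose a perfect matching in each. A square has a Hamiltonian path from either of its lower vertices to either of its upper vertices, so these matchings extend to the required $w$ double-rays.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9,ham/.style={ultra thick,red}]
\foreach \s in {0,3.5,7}{
 \draw (\s,-.6)--(\s,1.6) (\s+1,-.6)--(\s+1,1.6) (\s,0)--(\s+1,1) (\s+1,0)--(\s,1);}
\draw[ham] (0,-.6)--(0,1.6) (1,-.6)--(1,1.6);
\draw[ham] (3.5,-.6)--(3.5,1)--(4.5,0)--(4.5,1.6);
\draw[ham] (7,-.6)--(7,1)--(8,0)--(8,-.6);
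\foreach \s in {0,1,3.5,4.5,7,8}{\fill (\s,0) circle (2.2pt) (\s,1) circle (2.2pt);}
\draw (8,1) circle (5.5pt);
\end{tikzpicture}
\caption{The two ways of passing through a good square. Turning round, as on the right, leaves only one edge for the circled vertex.}\label{f:square}
\end{figure}

Write $D_\infty=\langle\alpha,\beta\mid\alpha^2=\beta^2=1\rangle$.

\begin{prp}\label{p:groups}
Let $\Lambda=\langle x,y,z\rangle$ be a group in which $x^2=y^2=z^2=1$ and $yz=zy\ne1$, and let $\Delta$ be the normal closure of $yz$. Let $\widehat\Lambda\le D_\infty\times\Lambda$ be generated by
\[
a=(\alpha,x),\qquad b=(\beta,y),\qquad c=(\beta,z).
\]
Then $\widehat\Lambda$ has index $[\Lambda:\Delta]$ in $D_\infty\times\Lambda$, and $\Cay(\widehat\Lambda,\{a,b,c\})$ is a ratchet of width $|\Delta|/2$.
\end{prp}

\begin{proof}
The graph $\Cay(D_\infty,\{\alpha,\beta\})$ is a double-ray. Number its vertices consecutively so that the $\beta$-edges join $2i$ to $2i+1$, and let $V_i$ be the preimage in $\widehat\Lambda$ of the vertex $i$. The elements $a,b,c$ are distinct involutions. The $a$-edges match $V_{2i-1}$ with $V_{2i}$. Since $b$ and $c$ commute, their edges form $4$-cycles between $V_{2i}$ and $V_{2i+1}$.

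Adding the relation $b=c$ to $\widehat\Lambda$ gives a group generated by two involutions which maps onto $D_\infty$, and hence is $D_\infty$. So the kernel of $\widehat\Lambda\to D_\infty$ is the normal closure of $bc=(1,yz)$, which is $1\times\Delta$. This gives the index and shows that $|V_0|=|\Delta|$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:one} and~\ref{t:two}]
Apply Proposition~\ref{p:groups} and Lemma~\ref{l:ratchet} with $y=1$ and with $x,z$ the generating reflections of a dihedral group $\Lambda$.

If $\Lambda=D_\infty$, then $\Delta$ has index $2$, so the width is infinite. The group $\widehat\Lambda$ has index $2$ in $D_\infty\times D_\infty$. It therefore contains $\mathbb Z^2$ with finite index and has one end. If $\Lambda$ has order $4w$, then $\widehat\Lambda$ has two ends and the width is $w$. If $\Lambda=S_3$, then $\widehat\Lambda=D_\infty\times S_3$ and the width is $3$.

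For a non-amenable example, let $\Lambda$ instead be the hyperbolic reflection group in which $yz$, $xy$ and $xz$ have orders $2$, $3$ and $7$. Again $\Delta$ has index $2$. So $\widehat\Lambda$ has finite index in a product of two infinite groups, and has one end.
\end{proof}

The first example is easy to picture. Replace each vertex of the square grid by a copy of $K_{2,2}$, attaching the western and southern edges to the two vertices of one class, and the eastern and northern edges to those of the other. Replacing vertices by $4$-cycles is a familiar source of cubic transitive graphs; compare the splitting construction of Poto\v cnik, Spiga and Verret \cite{PSV13}. It gives no finite counterexample in our setting: by a theorem of Rapaport-Strasser \cite{R59}, see also \cite{PR09}, a finite Cayley graph on three involutions, two of which commute, has a Hamiltonian cycle.

\section{Hamiltonicity of two-ended transitive graphs}\label{s:two}

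We return to the setting of Section~\ref{s:structure}. For brevity, call $G$ \emph{Hamiltonian} if it has a Hamiltonian double-ray or a Hamiltonian circle.

A \emph{frame} is a $2$-factor $F$ of $G$, together with a translation $\tau$, such that every component of $F$ is a $\tau$-invariant double-ray. These components are the \emph{strands}; they form a finite set $\Omega$. We write $x^-$ and $x^+$ for the lower and the upper tail of a strand $x$.

A \emph{patch} is a $2$-factor without cycles which differs from $F$ in finitely many edges. Its components pair up the tails, and this perfect matching on $\{x^-,x^+\mid x\in\Omega\}$ is its \emph{diagram}. A pair $\{x,y\}$ is a \emph{cap} of the diagram if $x^-$ is matched to $y^-$, and a \emph{cup} if $x^+$ is matched to $y^+$. A diagram without caps is a permutation of $\Omega$. A diagram with exactly one cap, and so exactly one cup, is a \emph{turn}. For distinct strands $x,y,z$, the \emph{zigzag} $(x,y,z)$ is the turn with cap $\{x,y\}$ and cup $\{y,z\}$ which matches $z^-$ to $x^+$, and $t^-$ to $t^+$ for all other strands $t$.

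Diagrams are multiplied as in Brauer's algebra \cite{B37}. To form $DD'$, identify each $x^+$ of $D$ with $x^-$ of $D'$ and follow the resulting paths. We only form this product when no closed loop arises. The set $\mathcal S$ of diagrams of patches is closed under such products: make the changes of the first patch, and those of the second patch translated by a large power of $\tau$. In particular, the permutations in $\mathcal S$ form a group $H$. It is contained in the group $N$ of all permutations of $\Omega$ which preserve $\mathcal S$ when used to relabel the strands.

The next lemma is our version of the column insertion and the lifting argument in \cite[Section 3]{EL22}.

\begin{lem}\label{l:insert}
Let $W_0\subseteq\dots\subseteq W_m=\Omega$, where $|W_0|\in\{1,2\}$. Suppose that for $1\le j\le m$ there is a zigzag $(x_j,y_j,z_j)\in\mathcal S$ with $x_j\in W_{j-1}$ and $W_j\setminus W_{j-1}=\{y_j,z_j\}$. Then $G$ has a Hamiltonian double-ray if $|W_0|=1$, and a Hamiltonian circle if $|W_0|=2$.
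\end{lem}

\begin{proof}
Choose patches for the zigzags, and translate them so that their changes lie far apart. For large $n$ they remain far apart in the finite graph $G/\langle\tau^n\rangle$. In this quotient every strand is a cycle with winding number $1$, meaning that it lifts to a path from a vertex $v$ to $\tau^nv$.

Apply the patches to the quotient one by one. Just before the $j$-th patch is applied, $y_j$ and $z_j$ still form cycles of their own. The patch replaces a segment of $x_j$ by a detour which goes once round $y_j$ downwards and then once round $z_j$ upwards, and it preserves all other connections. So a third cycle absorbs these two, and its winding number does not change.

We end up with $|W_0|$ disjoint cycles which span the quotient and have winding numbers $\pm1$. The preimage of each is a single double-ray with a tail in either end.
\end{proof}

The patches we can construct directly permute the strands in ways that we do not control. We remove these permutations by repetition. Let $X$ and $Y$ be the graphs on $\Omega$ whose edges are the caps and the cups, respectively, of the turns in $\mathcal S$. Both are invariant under $N$.

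\begin{lem}\label{l:criterion}
Suppose that $X$ and $Y$ are connected, and that either
\begin{enumerate}
\item $N$ is transitive, or
\item $N$ has two orbits, of equal size, and some turn in $\mathcal S$ has a cap and a cup which each meet both orbits.
\end{enumerate}
Then $G$ is Hamiltonian.
\end{lem}

\begin{proof}
We may assume that $|\Omega|\ge3$. For turns $D,D'\in\mathcal S$ write $D\to D'$ if the cup of $D$ and the cap of $D'$ share exactly one strand. In this case $DD'$ is a turn in $\mathcal S$, with the cap of $D$ and the cup of $D'$. Call $D$ \emph{recurrent} if, in this finite digraph, it can be reached from every turn that it reaches. Recurrent turns exist, and their out-neighbours are recurrent. Their cups form an $N$-invariant graph $U$ on $\Omega$ with at least one edge.

We claim that $\mathcal S$ contains the zigzag $(x,y,z)$ whenever $\{x,y\}\in E(X)$, $\{y,z\}\in E(U)$ and $x\ne z$. Take a recurrent turn $D$ with cup $\{y,z\}$ and a turn $D'$ with cap $\{x,y\}$. Then $D\to D'$, so there is a directed path from $D'$ to $D$. The product along this path is a turn $T\in\mathcal S$ with cap $\{x,y\}$ and cup $\{y,z\}$. The rest of $T$ is a bijection
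\[
\pi\colon\Omega\setminus\{x,y\}\to\Omega\setminus\{y,z\}
\]
from lower to upper tails. Let $\theta$ be the bijection in the opposite direction which sends $x$ to $z$ and fixes everything else. Then $T^k$ is the turn with the same cap and cup and with bijection $\theta^{-1}(\theta\pi)^k$. If $k$ is the order of $\theta\pi$, this is the required zigzag.

Next we show that $U$ has a matching $M$ which misses at most one strand. In the first case $U$ is regular, and there is nothing to prove if its degree is $1$. If its degree is larger, then every pair of strands shares exactly one strand with some edge of $U$. So all turns are recurrent, and $U=Y$ is a connected transitive graph, which has such a matching.

In the second case some edge of $U$ meets both orbits. Indeed, suppose that the cup of a recurrent turn $D$ lies in one orbit. Relabel the turn from the hypothesis by an element of $N$ so that its cap meets this cup. The result is an out-neighbour of $D$, so its cup is in $U$. Thus the edges of $U$ between the two orbits form a regular bipartite graph of positive degree, which has a perfect matching.

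Let $W_0$ consist of the strand missed by $M$ if there is one, and let it be an edge of $M$ otherwise. While $W_{j-1}\ne\Omega$, choose an edge $\{x_j,y_j\}$ of $X$ with $x_j\in W_{j-1}$ and $y_j\notin W_{j-1}$, and add $y_j$ and its partner $z_j$ in $M$. By the claim, Lemma~\ref{l:insert} applies.
\end{proof}

It remains to find frames which satisfy these conditions. The first construction takes its turns from the edges outside $L$.

\begin{lem}\label{l:short}
If $G\ne L$, and $L$ is disconnected or a ratchet, then $G$ is Hamiltonian.
\end{lem}

\begin{proof}
Choose a perfect matching in every gap, invariantly under a translation $\tau$. Let $F$ be their union, and let $f$ map each vertex to its upper neighbour in $F$. After replacing $\tau$ by a power, $F$ is a frame.

\medskip\noindent\emph{Turns.} We show that for each edge $e\notin E(L)$, the strands through its endpoints form the cap of a turn whose cup comes in the same way from an edge in the $\Gamma$-orbit of $e$.

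Take $h_e$ and $\mu$ from Proposition~\ref{p:structure}, measure heights by $h_e$, and write $e=uv$ with $v=\mu u$. The permutation $\rho=\mu^{-1}f$ commutes with $\tau$ and raises every vertex by between $1-\ell$ and $1+\ell$. So it has finitely many orbits, and some power of $\tau$ preserves each of them. Hence there are $m,n\ge1$ such that $\mu$ maps one of $\rho^mu$ and $\rho^nv$ to the other. Choose them with $m+n$ minimal, and put
\[
I=\{\rho^iu\mid 0<i<m\}\cup\{\rho^jv\mid 0<j<n\}.
\]
By minimality and property (c), $I$ and $\mu I$ are disjoint. The vertices
\[
u'=\mu\rho^mu=f\rho^{m-1}u\qquad\text{and}\qquad v'=\mu\rho^nv=f\rho^{n-1}v
\]
are joined by an edge in the orbit of $e$.

From each vertex $t\notin\{u,v\}$ draw an arc to $\mu t$ if $t\in I$, and to $ft$ otherwise. Since $\mu\rho=f$, every vertex receives exactly one arc, except for $u'$ and $v'$, which receive none. No two $\mu$-arcs are consecutive, so by (b) there is no directed cycle.

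The heads of the $\mu$-arcs, as well as $u'$ and $v'$, have height at least $\min(h_e(u),h_e(v))+1$, and so lie above both $u$ and $v$. Similarly, all of $I\cup\{u,v\}$ has height at most $\max(h_e(u'),h_e(v'))-1$, and so lies below both $u'$ and $v'$. Thus the maximal directed paths ending in $u$ and $v$ are lower tails of strands, and those starting in $u'$ and $v'$ are upper tails of strands. Adding the edges $uv$ and $u'v'$ gives a patch whose diagram is the required turn.

So the strands through the endpoints of $e$ are adjacent in $X$. Exchanging the roles of the two ends shows that they are also adjacent in $Y$.

\medskip\noindent\emph{Connectivity.} Changing the perfect matching inside one block gives an element of $H$ which moves only the strands through that block. As every edge of the block lies in a perfect matching, these elements generate a group which is transitive on those strands. Hence for each component of $L$, some subgroup of $H$ is transitive on its strands and fixes all other strands.

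If $L$ is a ratchet, its blocks are edges and $4$-cycles. Then $H$ contains a transitive group generated by transpositions, and is the full symmetric group. So $X$ and $Y$ are complete and Lemma~\ref{l:criterion} applies. If $L$ is disconnected, then whenever an edge of $G$ joins two of its components, $X$ and $Y$ contain all pairs with one strand from each. So $X$ and $Y$ are connected.

\medskip\noindent\emph{Orbits of $N$.} Let $g\in\Gamma^+$, and fix a patch $F_D$ for each $D\in\mathcal S$. Replace $F$ by $gF$ in all gaps within a range of heights so large that all the sets $g(F\triangle F_D)$ lie well inside it. The result is a patch $F'$ whose diagram is some $\pi\in H$. For $x\in\Omega$, one component of $F'$ follows $gx$ through this range; let $\sigma(x)$ be the strand whose lower tail it has.

Making the changes $g(F\triangle F_D)$ in $F'$ gives a patch with diagram $\sigma(D)\pi$, where $\sigma(D)$ is $D$ relabelled by $\sigma$. Hence $\sigma(D)\in\mathcal S$ for all $D$, that is, $\sigma\in N$. Moreover $\sigma(x)$ and $gx$ lie in the same component of $L$.

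It follows that any two strands which meet the same orbit of $\Gamma^+$ lie in the same orbit of $N$. If $N$ is not transitive, then $\Gamma^+$ has two orbits, each a union of strands, and these give the two orbits of $N$. The number of strands in an orbit is the number of its vertices with height in any half-open interval of length $1$. Since $\Gamma$ swaps the orbits, the two numbers agree. Finally, a crossing edge yields a turn whose cap and cup both meet both orbits. In either case Lemma~\ref{l:criterion} applies.
\end{proof}

When we call $L$ a ratchet, here and below, we mean that it is one with respect to the partition into levels. The second construction takes place inside $L$. It uses one strand fewer than there are vertices in a level, and moves the spare vertex around like the blank in a sliding puzzle, cf.\ \cite{W74}.

\begin{lem}\label{l:long}
If $L$ is connected and not a ratchet, then $G$ is Hamiltonian.
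\end{lem}

\begin{proof}
Number the levels consecutively as $(V_i)_{i\in\mathbb Z}$, and let $n$ be their size. As $\Gamma$ permutes them transitively, some automorphism shifts them by two. The blocks of a gap are permuted transitively by $\ker\chi$, and the stabiliser of a block is transitive on each of its sides. So the gaps are alternately \emph{major} and \emph{minor}, with blocks having $q$ and $q'\le q$ vertices on each side, respectively. If $q=1$, then $L$ is a double-ray, and if $(q,q')=(2,1)$, it is a ratchet. We may therefore assume that $q\ge3$ or $q=q'=2$.

For $v\in V_i$ let $\Omega_v=V_i\setminus\{v\}$, let $B_v$ be the major block containing $v$, and let $Z_v$ be the side of $B_v$ containing $v$.

\medskip\noindent\emph{The frame.} A \emph{step} along an edge $uv$ of $L$ is a set of edges of the form
\begin{itemize}
\item $M+uv$, where $M$ is a perfect matching of the gap avoiding $uv$, if the gap is major;
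\item $M-uv$, where $M$ is a perfect matching of the gap containing $uv$, if the gap is minor.
\end{itemize}
A step consists of disjoint paths which define a bijection between $\Omega_u$ and $\Omega_v$. They are single edges, except for one path of length three through $uv$ in the major case. A \emph{route} is a walk in $L$ with a step chosen along each edge. A route from $u$ to $v$ thus induces a bijection $\Omega_u\to\Omega_v$. Call a route \emph{ascending} if its walk only moves upwards.

The steps of a two-way infinite ascending route form a $2$-factor consisting of $n-1$ double-rays. Take a strand of a periodic union of perfect matchings of the gaps, and choose steps along it periodically. For a suitable translation $\tau$ preserving this route we obtain a frame $F$. We are done if $n\le3$, so assume that $n\ge4$. Fix a vertex $o$ of the route, and identify $\Omega$ with $\Omega_o$, and through $\tau^j$ with $\Omega_{\tau^jo}$. Any ascending route from $o$ to $\tau^jo$ can be substituted into $F$, so it induces an element of $H$.

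Up to translating its last vertex by a power of $\tau$, every route can be replaced by an ascending one which induces the same bijection. It suffices to see this for the reverse of an upward step from $u$ to $v$. The edge $uv$ lies in a $\tau$-invariant union of perfect matchings, so the step extends to an ascending route from $u$ to some $\tau^ju$. Repeat translates of this route until the induced permutation of $\Omega_u$ is the identity, and then omit the first step.

Consequently, routes identify $\Omega$ with each $\Omega_v$, uniquely up to an element of $H$. So we may view $H$, $X$ and $Y$ on $\Omega_v$. Let $c_v$ be the colouring of $\Omega_v$ by the orbits of $H$. Steps preserve these colours. We will use two observations.
\begin{enumerate}[label=(\Alph*)]
\item\label{o:A} If $Z\subseteq\Omega_v$ is a side of a block, then some subgroup of $H$ is transitive on $Z$ and fixes $\Omega_v\setminus Z$ pointwise. In particular, $c_v$ is constant on $Z$.
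\item\label{o:B} If $v'\in Z_v$, then $c_v$ and $c_{v'}$ agree outside $Z_v$.
\end{enumerate}
For \ref{o:A}, go from $v$ across the gap of that block and back along the same edge, using matchings which differ only in that block. For \ref{o:B}, walk from $v$ to $v'$ in $B_v$, keeping the matching outside $B_v$ fixed.

\medskip\noindent\emph{Turns.} We show that $X$ has an edge, and that for some $v$ the set $Z_v\setminus\{v\}$ lies in one component of $X$. The same then holds for $Y$, by exchanging the roles of the ends.

Suppose that $q\ge3$, and let $v$ be on the lower side of $B_v$. By Lemma~\ref{l:bip} there is a perfect matching $M$ of the gap such that $B_v-v-M(v)$ is connected, where $M(v)$ is the partner of $v$. Define a digraph on $Z_v$ with an arc from $a$ to $a'\neq a$ whenever $a$ is adjacent to $M(a')$ in $B_v$. It is connected and Eulerian, hence strongly connected, and it stays weakly connected when $v$ is deleted.

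A directed path $v,a_1,\dots,a_j$ with $j\ge2$ gives an alternating path
\[
P=v,\,M(a_1),\,a_1,\dots,a_{j-1},\,M(a_j).
\]
In $M\triangle P$ the vertices $v$ and $u=M(a_j)$ have degree $2$ and are not adjacent, and all other vertices of the gap have degree $1$. Use this set in place of a step from $v$ to $u$, and connect it to $F$ by ascending routes. We obtain a turn whose cap $\{a_{j-1},a_j\}$ consists of two neighbours of $u$, and whose cup consists of two neighbours of $v$.

Now consider an arc from $a$ to $a'$ with $a,a'\ne v$, and a directed path from $v$ to $a$. If the path avoids $a'$, extending it shows that $\{a,a'\}\in E(X)$. Otherwise its segment from $a'$ to $a$ is a path in $X$. So $Z_v\setminus\{v\}$ lies in one component of $X$.

If $q=q'=2$, we only need one turn. Take a vertex $b$ on the lower side of a major block. Let $a$ and $a'$ be the other vertices of its level in its major and its minor block, respectively. We have $a\ne a'$, since otherwise transitivity and the connectedness of $L$ would give $n=2$. In the minor gap take a step arriving at $a$, and move the edge at $a'$ over to $b$. In the major gap take a step starting at $a'$, and move the edge at $b$ over to $a$. Used in place of two consecutive steps, these edges give a turn with a cap through $b$ and a cup through $a$.

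\medskip\noindent\emph{Colours in $B_v$.} Suppose that $B_v$ has degree at least $3$, and choose a neighbour $u$ of $v$ such that $B_v-u-v$ is connected. By Lemma~\ref{l:bip}, every edge of $B_v-u-v$ belongs to a step along $uv$. Hence $c_v$ is constant on $Z_v\setminus\{v\}$.

Otherwise $B_v$ is a cycle, whose vertices we label by $\mathbb Z_{2q}$. For a vertex $p$ and $1\le j\le q-1$, give $p+2j\in\Omega_p$ the \emph{index} $j$ modulo $q-1$. A step from $p$ to $p+1$ sends $p+2$ to $p-1$, and $p+2j$ to $p+2j-1$ for $j\ge2$. So it lowers all indices by one, and going once round the cycle lowers them by $2q\equiv2 \pmod{q-1}$. Thus either $c_v$ is constant on $Z_v\setminus\{v\}$, or $q$ is odd and two colours alternate there, each occurring $(q-1)/2$ times.

By \ref{o:A}, the number of times a colour occurs in $Z_v\setminus\{v\}$ is the size of its orbit reduced modulo $q$. So the same alternative holds for all $v$, with the same colours. We treat the two alternatives in turn.

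\medskip\noindent\emph{One colour.} Call this colour red, and extend $c_v$ by colouring $v$ red. By \ref{o:B}, the extended colouring of the level does not change when $v$ moves within $Z_v$. It is constant on each side of a block in this level. Indeed, by \ref{o:A} we need only consider the side $Z$ of the minor block containing $v$. Either $Z=Z_v$, or, as $q'\le q$, we can move $v$ into $Z_v\setminus Z$ and apply \ref{o:A}.

Now colour all levels in this way, using the vertices of the route that defines $F$. Every block is monochromatic and $L$ is connected, so everything is red. Thus $H$ is transitive.

The components of $X$ therefore have a common size $s\ge2$. It divides $n-1$, and so it is coprime to $q$. Choose $v$ such that $Z_v\setminus\{v\}$ lies in one component $C$, and let $Z\subseteq\Omega_v$ be a side of a major block. As $s$ does not divide $q$, some component meets both $Z$ and $\Omega_v\setminus Z$. This component is preserved by the subgroup in \ref{o:A}, so it contains $Z$. Hence any component other than $C$ would be a union of such sets $Z$, which is impossible as $q$ does not divide $s$. So $X$ is connected. Likewise $Y$ is connected, and Lemma~\ref{l:criterion} applies.

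\medskip\noindent\emph{Two colours.} We show that $n=q$. Let $Z$ be a side of a major block, and let $M$ be a perfect matching of the minor gap at its level. Suppose that $M(Z)$ is not a side of a major block. Then some such side $Z'$ satisfies $1\le|Z'\cap M(Z)|\le q/2$. By \ref{o:B}, the colourings $c_u$ with $u\in M(Z)$ all agree outside $M(Z)$. Taking $u\notin Z'$ shows that $Z'\setminus M(Z)$ is monochromatic. Taking $u\in Z'$ then gives at least $q/2$ vertices of one colour in $Z_u\setminus\{u\}$, a contradiction.

Moreover, the side $M(Z)$ does not depend on $M$. If $Z$ lies in one minor block, it is a whole side of that block and this is clear. Otherwise, given $M$ and $M'$, take the matching which agrees with $M$ on one minor block meeting $Z$ and with $M'$ elsewhere. It maps $Z$ to a side which meets both $M(Z)$ and $M'(Z)$, so these are equal. Thus each major block is joined to only one major block above it and one below it. Since $L$ is connected, $n=q$.

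It follows that $\Omega_v=Z_v\setminus\{v\}$, so $X$ and $Y$ are connected and $H$ has two orbits of equal size. In the turns constructed above, the cap and the cup each consist of vertices with consecutive indices, and so each meets both orbits. Either $N$ has the same orbits as $H$ or it is transitive, and Lemma~\ref{l:criterion} applies once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}]
By Lemma~\ref{l:ratchet}, a two-ended ratchet is Hamiltonian if and only if its width is at most $2$. Suppose that $G$ is not a ratchet. If $L$ is connected and not a ratchet, apply Lemma~\ref{l:long}. Otherwise $G\neq L$, and Lemma~\ref{l:short} applies.
\end{proof}

\section{A revised conjecture}

Theorem~\ref{t:char} does not let us choose between a Hamiltonian double-ray and a Hamiltonian circle. The proof gives the former when the frame has an odd number of strands and the latter when it has an even number. Patches cannot alter this, since a finite change to a $2$-factor preserves the parity of its intersection with a cut separating the ends. We expect that suitable frames of both parities exist, but we have not proved it.

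\begin{con}
Every connected, two-ended, transitive graph of degree at least $3$ which is not a ratchet has both a Hamiltonian double-ray and a Hamiltonian circle.
\end{con}

For one-ended graphs we have no characterisation, because Lemma~\ref{l:criterion} relies on there being finitely many strands. Our counterexamples need both degree $3$ and $4$-cycles, and it would be interesting to know whether there is one of larger degree or of larger girth.

\end{document}
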